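\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\gm}{\mathfrak g}
\newcommand{\pf}{\smallskip\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\smallskip}

\begin{document}
\title{Fermat-holonomic congruences in smooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fermat-holonomic congruences, a relativistic substitute for rigid motions, have so far been constructed in analytic spacetimes. We solve their Cauchy problem for $C^\infty$ metrics and data, under a sign condition on the vorticity. Every smooth spacetime therefore contains such congruences locally, with a prescribed worldline and a prescribed non-zero angular velocity. For the complementary signs the linearised problem is shown to be ill posed.
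\end{abstract}

\section{Introduction}

A Newtonian rigid motion is fixed by the trajectory of one point and the angular velocity about it, and both can be chosen at will. Its relativistic counterpart should be a timelike congruence in a spacetime $({\cal V}_4,g)$, with unit velocity $u$ and Fermat tensor $\hat g=g+u^\flat\otimes u^\flat$. Born \cite{BORN} required the strain rate $\Sigma={\cal L}(u)\hat g$ to vanish, but the Herglotz--Noether theorem \cite{HN} shows that this leaves too few motions. Llosa and Soler \cite{LS} proposed a weaker requirement.

\begin{definition}
A congruence is Fermat-holonomic if, locally, $\hat g=\sum_{i=1}^3h_i^2\,dy^i\otimes dy^i$ for some functions $y^i$ and $h_i>0$.
\end{definition}

Their main result \cite[Theorem 6]{LS} extends a tetrad given on a hypersurface $\cal S$ to such a congruence. It rests on the Cauchy--Kowalevski theorem, so the metric, the hypersurface and the data must be analytic. Llosa, Molina and Soler \cite{LMS}, who call these congruences {\it radar-holonomic}, went on to prescribe a worldline and the rotation on it. They also assume analyticity, and they record in a footnote that they were unable to solve the existence problem in the $C^\infty$ category. The restriction is a serious one in relativity, because an analytic metric cannot be disturbed in one region alone.

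In three dimensions smooth orthogonal coordinates do exist, as DeTurck and Yang proved \cite{DY} (see \cite{SD} for Lorentzian signature). Their equations linearise to a diagonal hyperbolic system. In four dimensions the three spatial directions do not span an integrable distribution, and the vorticity couples the equations in a way that costs derivatives.

We find that the outcome depends on the direction of the vorticity. Let $\Omega_i$ and $n_i$ be the components of the vorticity and of the normal to $\cal S$ along the spatial triad, and suppose that the three products $n_i\Omega_i$ are non-zero.
\begin{itemize}
\item[(i)] If the products do not all have the same sign, smooth data in a smooth spacetime determine a unique smooth Fermat-holonomic congruence (Theorem \ref{T1}).
\item[(ii)] Consequently, any worldline and any non-zero angular velocity on it are locally realised by such a congruence, with $\Sigma=0$ on the worldline (Theorem \ref{T2}). This answers the existence question left open in \cite{LMS}.
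\item[(iii)] If the products have the same sign, the linearised Cauchy problem admits no estimate with a finite loss of derivatives, whatever the spacetime (Theorem \ref{T3}).
\end{itemize}

Several ideas come from the theory of multiple characteristics. Our weight is a product of three weights of the kind used for effectively hyperbolic operators \cite{NI84}, and Iwasaki \cite{IW} treated nonlinear equations of that type by the Nash--Moser method. The sign condition is an instance of transversality of the propagation cone, studied for systems by Nishitani \cite{NI17}. His theorems require semisimple eigenvalues and a smooth manifold of multiple characteristics, and both hypotheses fail here. Ill-posedness caused by an oscillator eigenvalue appears in \cite{ME,NI17,BN}. In proving (iii) we use the scaling method of Ivrii and Petkov \cite{IP} and Grenier's device of a nearly fastest growing solution \cite{GR}.

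Section 2 sets up the Cauchy problem and section 3 solves its linearisation. Statements (i) and (ii) are proved in section 4, and (iii) in section 5. Smooth means $C^\infty$. The triple $(ijk)$ is always a cyclic permutation of $(123)$, and there is no summation convention.

\section{Fermat-holonomic congruences and their vorticity}

Locally, a Fermat-holonomic congruence consists of the common level curves of three functions with
\begin{equation}\label{E1}
g^{-1}(dy^j,dy^k)=0\,,\qquad g^{-1}(dy^i,dy^i)=h_i^{-2}>0\,.
\end{equation}
Equivalently \cite{LS}, there is an orthonormal tetrad $\{e_1,e_2,e_3,u\}$ whose dual forms $e^i=h_i\,dy^i$ are integrable. We call such a tetrad {\it adapted}.

Complete the $y^i$ to coordinates $x=(t,y)$, so that $\partial_t=h_0u$. With $\partial_k=\partial/\partial y^k$,
\begin{equation}\label{E2}
X_k:=h_ke_k=\partial_k+A_k\partial_t\,,\qquad [X_j,X_k]=\omega_i\partial_t
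\end{equation}
for some functions $A_k$ and $\omega_i$. Since $[u,e_j]$ lies in the span of $u$ and $e_j$, the angular velocity of the triad coincides with the vorticity:
\begin{equation}\label{E3}
\Omega_i:=g(\nabla_ue_j,e_k)=-\tfrac12\,g(u,[e_j,e_k])=\frac{h_0\,\omega_i}{2h_jh_k}\,.
\end{equation}

\subsection{The Cauchy data}

Let ${\cal S}=\{s=0\}$, with $ds\neq0$. By {\it Cauchy data} we mean a smooth orthonormal tetrad along $\cal S$ such that $n_i:=e_i(s)\neq0$ and the restrictions of the $e^i$ to $T{\cal S}$ are integrable. These are the data of \cite[Theorem 6]{LS}: the subsidiary conditions imposed there say that $e^i\wedge de^i$ pulls back to zero on $\cal S$.

Locally $e^i|_{T\cal S}=h_i\,d\bar y^i$ with $h_i>0$. The values $\bar y^i$ and the covectors $e^i/h_i$ form a 1-jet along $\cal S$ which satisfies (\ref{E1}). Adapted extensions of the data correspond to solutions of (\ref{E1}) with this 1-jet, after each $y^i$ is replaced by a suitable function of itself.

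The derivative of the three equations (\ref{E1}) with respect to the normal derivatives of $y$ has determinant $2\prod_i g^{-1}(ds,dy^i)\neq0$. Hence the data determine the Taylor series of $y$ along $\cal S$, and in particular the values of $\Omega_i$ on $\cal S$. When $u$ is tangent to $\cal S$, the first expression in (\ref{E3}) gives these values directly.

\begin{definition}
Suppose that $n_i\Omega_i\neq0$, $i=1,2,3$, at a point of $\cal S$. The data are aligned at that point if these three numbers have the same sign, and mixed otherwise.
\end{definition}

Reversing $s$ or one of the $e_i$ changes the three signs at once, so the definition does not depend on orientations. A vorticity that is tangent to $\cal S$ and has non-zero components always gives mixed data, since then $\sum n_i\Omega_i=0$.

\subsection{Linearisation and normal forms}

Vary $y$ about a solution of (\ref{E1}) and put $\eta_i=h_i^2\,\delta y^i$. The variation of $g^{-1}(dy^j,dy^k)$, multiplied by $h_j^2h_k^2$, is
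\begin{equation}\label{E4}
(L\eta)_i=(X_k+b_{ij})\eta_j+(X_j+b_{ik})\eta_k\,,
\end{equation}
with $b_{ij}=-X_k\log h_j^2$ and $b_{ik}=-X_j\log h_k^2$. We shall write
\[
\sigma=y^1+y^2+y^3\,,\qquad \zeta=e^{2\pi\ii/3}\,,\qquad Z=\sum_k\zeta^{-k}y^k\,.
\]

\begin{lemma}\label{L1}
Let $y$ solve (\ref{E1}) near $O\in\cal S$. After affine changes of each $y^k$ and a change of $t$, the point $O$ is the origin, $\nu_k:=\partial_ks(O)>0$, and $A_k=A_k^0(y)+O(|x|^2)$, where
\begin{itemize}
\item[(a)] $A^0_k=c_k\sigma$ with distinct constants $c_k$, if the data are mixed at $O$;
\item[(b)] $A^0_k=-\operatorname{Im}(\zeta^kZ)$, if they are aligned at $O$.
\end{itemize}
\end{lemma}

\pf Choose the signs of the $y^k$ so that $X_ks>0$. By (\ref{E3}), the $\omega_i(O)$ then have both signs in case (a) and one sign in case (b). Multiplying $y^k$ by $\ell_k>0$ multiplies $\omega_i$ by $\ell_i/(\ell_1\ell_2\ell_3)$. In case (a) we can thus arrange $\sum\omega_i(O)=0$, that is, $\omega_i(O)=c_k-c_j\neq0$. In case (b), reversing $t$ if necessary, we can arrange $\omega_i(O)=-\sqrt3$. In both cases $\omega(O)$ is the curl of $A^0$.

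Subtracting a linear function of $y$ from $t$ gives $A(O)=0$. Finally, replacing $t$ by $t(1-\kappa\cdot y)-q(y)$, with $q$ quadratic, removes $\partial_tA(O)$ and changes the linear part of $A$ by an arbitrary gradient. \qed

\section{The linearised system}

In this section $L$ is any operator (\ref{E4}) on the slab $\Pi=\{|\sigma|\le1\}\subset\R^4$, with
\[
A_k=c_k\sigma+a_k\,.
\]
The $c_k$ are fixed and distinct. The real functions $a_k$ and $b_{ij}$ are arbitrary and bounded on $\R^4$, together with all their derivatives. We denote the $C^m$ norm by $\|\cdot\|_{C^m}$ and the $H^m(\Pi)$ norm by $\|\cdot\|_m$.

\subsection{Reduction to transport equations}

Let $L\eta=f$ and $\tilde f_i=X_j\eta_k+X_k\eta_j$. Expanding both sides gives the identity
\begin{equation}\label{E5}
X_i(X_j\eta_k-X_k\eta_j)=X_j\tilde f_j-X_k\tilde f_k+\omega_j\partial_t\eta_j+\omega_k\partial_t\eta_k-\omega_i\partial_t\eta_i\,.
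\end{equation}
Put $V_i=X_j-X_k$, which is tangent to the slices of constant $\sigma$, and
\[
\theta_i=X_j\eta_k-X_k\eta_j-f_j+f_k\,.
\]
Then
\begin{equation}\label{E6}
\left.\begin{array}{l}
X_i\theta_i=\omega_j\partial_t\eta_j+\omega_k\partial_t\eta_k-\omega_i\partial_t\eta_i+F_i\,,\\[2pt]
X_j\eta_k=\frac12\theta_i+J_k\,,\qquad X_k\eta_j=-\frac12\theta_i+J'_j\,.
\end{array}\right\}
\end{equation}
Here $J$ and $J'$ are linear combinations of the components of $\eta$ and $f$, and $F_i+V_kf_j+V_jf_k$ is a linear combination of those of $\theta$, $\eta$ and $f$. The coefficients are polynomials in $b$ and its derivatives $X_lb$. Indeed, $X_j\tilde f_j$ contains only the derivatives $X_j\eta_k$ and $X_j\eta_i$ of $\eta$, and the second line of (\ref{E6}) eliminates them.

That line also gives an equation within each slice:
\begin{equation}\label{E7}
V_i\eta_i=-\tfrac12(\theta_j+\theta_k)+J'_i-J_i\,.
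\end{equation}
The terms $\partial_t\eta$ in (\ref{E6}) are the source of the loss of derivatives. Equation (\ref{E7}) controls $\partial_t\eta_i$ except where the symbol of $V_i$ is small. We shall build a weight that decreases quickly in exactly that region.

\subsection{An energy inequality}

Use the coordinates $\sigma$ and $x'=(t,y^1,y^2)$. Let $\xi=(\tau,\xi_1,\xi_2)$ be dual to $x'$, put $\xi_3=0$, and let $\Op$ be Weyl quantisation in $x'$. Then
\[
X_l=\partial_\sigma+\ii\Op(p_l)-\tfrac12\partial_tA_l\,,\qquad p_l=\xi_l+A_l\tau\,.
\]
We shall choose an integer $n$, then an integer $K$, then $\varepsilon\in(0,1)$, and we assume $\|a\|_{C^K}\le\varepsilon$. Constants $C_0,c_0>0$ depend only on the $c_k$. Constants $C_n$ may also depend on $n$, and constants $C$ also on $\varepsilon$.

With $v_i=p_j-p_k$ and $H_l=\partial_\sigma+\{p_l,\cdot\}$, the commutators $[X_l,\partial_t]$ and $[X_l,V_i]$ give
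\begin{equation}\label{E8}
H_l\tau=-\tau\,\partial_ta_l\,,\qquad H_lv_i=(c_j-c_k+\epsilon_{li})\,\tau\,,
\end{equation}
where the functions $\epsilon_{li}(x)$ are $O(\varepsilon)$ in $C^{K-1}$. The leading coefficient $c_j-c_k$ is the same for the three values of $l$. This is what the mixed signs have made possible.

Define
\[
\lambda=(\varepsilon^{-4}+\tau^2)^{1/2}\,,\qquad \gm=\varepsilon^2\lambda\,|dx'|^2+\lambda^{-1}|d\xi|^2\,.
\]
For points $Y,Y'$ of phase space put $d=\gm_Y(Y'-Y)$. The ratio $\lambda(Y')/\lambda(Y)$ and its inverse are at most $C_0(1+d)$, and the dual metric is $\varepsilon^{-2}\gm$. So $\gm$ is a H\"ormander metric, uniformly in $\varepsilon$, with Planck function $\varepsilon$. Write $S(m)=S(m,\gm)$. For an admissible weight $m\in S(m)$ put $|u|_m=\|\Op(m)u\|_{L^2(\R^3)}$.

We use the following facts from the Weyl--H\"ormander calculus \cite[\S\S18.5, 18.6]{HO}, \cite{BC}. They hold for small $\varepsilon$, and their constants depend only on the structure constants of the metric and the weights and on finitely many seminorms (see also \cite{DE}).
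\begin{itemize}
\item[(W1)] If $q_1\in S(m_1)$ and $q_2\in S(m_2)$, then $\Op(q_1)\Op(q_2)-\Op(q_1q_2)$ has its symbol in $\varepsilon S(m_1m_2)$.
\item[(W2)] If $q\in S(m_1m_2)$, then
\[
|\langle\Op(q)u,u'\rangle|\le\big(\sup|q/m_1m_2|+O(\varepsilon^{1/2})\big)\,|u|_{m_1}|u'|_{m_2}\,.
\]
\item[(W3)] If $q\in S(m^2)$ and $q\ge\kappa m^2$, then $\langle\Op(q)u,u\rangle\ge(\kappa-O(\varepsilon))\,|u|_m^2$.
\end{itemize}
The first is the product formula. It shows that $\Op(m)\Op(1/m)$ and $\Op(1/m)\Op(m)$ are within $O(\varepsilon)$ of the identity, so $|\cdot|_m$ is uniformly equivalent to the norm of the Sobolev space $H(m,\gm)$ of \cite{BC}. The other two then reduce to $m=m_1=m_2=1$, where they follow from the sharp G\aa rding inequality. We call a symbol {\it uniform} if the seminorms needed in these estimates are bounded by $C_n$. The integer $K$ is chosen after $n$, large enough to cover those seminorms.

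The weights are
\begin{gather*}
\mu_i=(\lambda+v_i^2)^{1/2}\,,\qquad \rho=\sum_i\frac{\lambda}{\mu_i}\,,\qquad W=\lambda^{3n/2}e^{-n\Phi}\,,\\
\Phi=\frac\tau\lambda\sum_i\operatorname{sgn}(c_j-c_k)\,\Phi_i\,,\qquad
\Phi_i=\operatorname{arsinh}\frac{v_i}{\lambda^{1/2}}-\operatorname{arsinh}\frac{v_i}{\lambda}\,.
\end{gather*}

\begin{lemma}\label{L2}
The weights $\lambda,\mu_i,\rho,W$ are uniformly admissible, and each is a uniform symbol in its own class. Moreover $1\le W\le\lambda^{3n}$, $\rho\le3\lambda^{1/2}$, and for $m=W$ or $m=\lambda^{1/2}W$,
\begin{equation}\label{E9}
H_lm+n\rho_lm\in S(m)\,,
\end{equation}
where $\rho_l\in S(\rho)$ is uniform and $\rho_l\ge c_0\rho$. The bounds in (\ref{E9}) may depend on $\varepsilon$.
\end{lemma}

\pf The coefficient of $\tau$ in $v_i$ is $(c_j-c_k)\sigma+a_j-a_k$, whose $x'$-derivatives are $O(\varepsilon)$. Also $\varepsilon^2\lambda\ge1$. Hence all derivatives of $v_i$ of orders $1$ to $K$ in $\gm$-unit directions are $O(\lambda^{1/2})$, and
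\[
|v_i(Y')-v_i(Y)|\le C_0\,\lambda(Y)^{1/2}d^{1/2}\,.
\]
This proves the claims about $\mu_i$ and $\rho$. It also shows that the $\gm$-derivatives of $\Phi_i$ are uniformly bounded, and that $|\Phi_i(Y')-\Phi_i(Y)|\le C_0\log(2+d)$.

Next, $|\Phi_i|\le\frac12\log\lambda$, which gives the bounds on $W$. The $\gm$-derivatives of $\tau/\lambda$ are $O(\lambda^{-1/2})$. Its variation between $Y$ and $Y'$ is at most $2\min(1,d^{1/2}\lambda^{-1/2})$, and
\[
\min(1,d^{1/2}\lambda^{-1/2})\log\lambda\le C_0\log(2+d)\,,
\]
as one sees by separating the cases $d\ge\lambda^{1/2}$ and $d<\lambda^{1/2}$. So $\Phi$ has the two properties just proved for $\Phi_i$, and the claims about $W$ follow.

Finally, by (\ref{E8}), the symbols $H_l\lambda/\lambda$, $\Phi_iH_l(\tau/\lambda)$, $\tau(\lambda^2+v_i^2)^{-1/2}$ and $(\lambda-\tau^2/\lambda)/\mu_i$ belong to $S(1)$. Therefore, modulo $S(1)$,
\[
H_l\Phi\equiv\rho_l:=\sum_i|c_j-c_k+\epsilon_{li}|\,\frac{\lambda}{\mu_i}\,,
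\]
and this gives (\ref{E9}). \qed

Put $W'=\lambda^{1/2}W$ and $N=3n+1$. By Lemma \ref{L2} and (W2),
\begin{equation}\label{E10}
\|u\|_{L^2}\le C|u|_W\,,\qquad |u|_W\le C|u|_{W'}\,,\qquad |u|_{W'}\le C\|u\|_{H^N(\R^3)}\,.
\end{equation}
Operators with symbols in $S(1)$ are bounded for $|\cdot|_W$ and $|\cdot|_{W'}$. They include multiplication by functions with bounded derivatives, and all operators of class $S^0_{1,0}$.

\begin{lemma}\label{L3}
One can choose $n$, $K$, $\varepsilon$ so that, for any $\theta,\eta\in H^\infty(\Pi)$ satisfying (\ref{E6}) with arbitrary $F,J,J'$, the energy ${\cal E}=|\theta|_W^2+|\eta|_{W'}^2$ obeys
\[
\frac{d{\cal E}}{d\sigma}\le C({\cal E}+{\cal R})\,,\qquad{\cal R}=|F|_W^2+|J|_{W'}^2+|J'|_{W'}^2\,.
\]
\end{lemma}

\pf Let $m$ be $W$ or $W'$. The remainder after the first-order term in the product formula involves only second derivatives of $p_l$. These satisfy $\partial^2_{x'}p_l\in S(\lambda)$, $\partial_{x'}\partial_\xi p_l\in S(1)$ and $\partial_\xi^2p_l=0$. Hence $[X_l,\Op(m)]-\Op(H_lm)$ has its symbol in $S(m)$. Since $X_l-\partial_\sigma$ is skew-adjoint up to a bounded function, (\ref{E9}), (W1) and (W3) give
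\begin{equation}\label{E11}
\frac12\frac{d}{d\sigma}|u|_m^2+n(c_0-C_n\varepsilon)\,|u|^2_{\rho^{1/2}m}\le\operatorname{Re}\langle\Op(m)X_lu,\Op(m)u\rangle+C|u|_m^2\,.
\end{equation}
Apply this to $\theta_i$ with $l=i$ and $m=W$, and to $\eta_k$ with $l=j$ and $m=W'$. Put $M=\rho^{1/2}W$ and
\[
{\cal D}=|\theta|_M^2+|\eta|^2_{\lambda^{1/2}M}\,.
\]

The terms that couple $\theta$ and $\eta_i$ have the form $\langle\Op(q)\eta_i,\theta_l\rangle$, with $q\in S(\lambda W^2)$ uniform and $|q|\le(C_0+C_n\varepsilon)\lambda W^2$. Since $\lambda\le\rho\mu_i$, (W2) bounds each of them by
\[
(C_0+C_n\varepsilon^{1/2})\,|\theta|_M\,|\eta_i|_{\mu_iM}\,.
\]
Now $\mu_i^2=v_i^2+\lambda$. So (W1)--(W3) yield, for small $\varepsilon$,
\[
|\eta_i|^2_{\mu_iM}\le2\,|\Op(v_i)\eta_i|_M^2+2\,|\eta_i|^2_{\lambda^{1/2}M}\,.
\]
The operator $V_i$ differs from $\ii\Op(v_i)$ by a function with bounded derivatives, and $M\le\sqrt3\,W'$. Equation (\ref{E7}) therefore gives
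\[
|\eta_i|^2_{\mu_iM}\le C_0{\cal D}+C({\cal E}+{\cal R})\,.
\]
Adding the six inequalities (\ref{E11}), we arrive at
\[
\frac12\frac{d\cal E}{d\sigma}+n(c_0-C_n\varepsilon)\,{\cal D}\le(C_0+C_n\varepsilon^{1/2})\,{\cal D}+C({\cal E}+{\cal R})\,.
\]
Take $n>2C_0/c_0$, and then $\varepsilon$ small. \qed

\subsection{Solvability and domains of dependence}

\begin{proposition}\label{P1}
There are integers $K,r$ and $\varepsilon>0$ such that the following holds whenever $\|a\|_{C^K}\le\varepsilon$ and $\|b\|_{C^K}\le1$.
\begin{itemize}
\item[(a)] For every $f\in H^\infty(\Pi)$ vanishing near $\sigma=-1$ there is a unique $\eta\in H^\infty(\Pi)$, vanishing near $\sigma=-1$, with $L\eta=f$. For all $m\ge0$,
\begin{equation}\label{E12}
\|\eta\|_m\le C_m\big(\|f\|_{m+r}+\|(a,b)\|_{C^{m+r}}\|f\|_r\big)\,,
\end{equation}
with $C_m$ independent of $a$ and $b$.
\item[(b)] Let $Q\subset\Pi\cap\{\sigma<1\}$ be compact. Let $\varphi$ be $C^2$ near $Q$, with $X_k\varphi>0$ on $Q$ for all $k$, and $\varphi>0$ on $\partial Q\cap\{\sigma>-1\}$. If $f=0$ on $Q\cap\{\varphi<0\}$, then $\eta=0$ there.
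\end{itemize}
\end{proposition}

\pf {\it Existence.} Apply $\langle D_{x'}\rangle^m$, $m\in\mathbb Z$, to (\ref{E6}). The commutators are operators of class $S^0_{1,0}$ acting on $\langle D_{x'}\rangle^m\theta$ and $\langle D_{x'}\rangle^m\eta$, and only $\eta$ occurs in those that come from the second line. By Lemma \ref{L3}, (\ref{E10}) and Gronwall's inequality,
\[
\sup_\sigma\|\eta\|_{H^m(\R^3)}\le C(m,a,b)\,\|L\eta\|_{L^2_\sigma H^{m+N}_{x'}}
\]
for $\eta$ vanishing near $\sigma=-1$. The same holds on any shorter interval $[-1,\sigma_1]$.

After the reflection $y\to-y$, the transpose of $L$ has the form (\ref{E4}) with the same $c_k$, so it obeys the backward estimate. The Hahn--Banach theorem now gives a solution in $L^2_\sigma H^m_{x'}$ for each $m$. The slices are non-characteristic, so $\sigma$-derivatives are recovered from the equation. For large $m$ the estimate extends to these solutions by mollification. Hence they coincide and belong to $H^\infty(\Pi)$.

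{\it The estimate (\ref{E12}).} Let $U=(\theta,\eta)$, and let $\mathfrak c$ stand for the coefficients in (\ref{E6}), including those of $F,J,J'$. Apply all derivatives of order at most $m$, including $\partial_\sigma$, and sum the resulting energies. Apart from terms in $f$, the new sources are products $\partial^\beta\mathfrak c\;\partial^\gamma U$ with $|\gamma|\le m$ and $|\beta|+|\gamma|\le m+1$. Again only $\eta$ occurs in those from the second line.

Products with $|\beta|\le N+1$ are bounded by the total energy. The constant depends on a fixed number of derivatives of $a$ and $b$, which we cover by enlarging $K$. The other products are estimated in $H^N(\Pi)$ by (\ref{E10}), and interpolation bounds them by $C_m(\|U\|_{m-1}+\|\mathfrak c\|_{C^{m+N+1}}\|U\|_0)$. Thus
\[
\|U\|_m\le C_m\big(\|f\|_{m+N+1}+\|U\|_{m-1}+\|\mathfrak c\|_{C^{m+N+1}}(\|f\|_1+\|U\|_0)\big)\,.
\]
Since $\|U\|_0\le C\|f\|_N$, induction gives (\ref{E12}) with $r=N+2$.

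{\it Proof of (b).} Suppose first that $a$ and $b$ are analytic, and that the minimum of $\varphi$ on $Q\cap\operatorname{supp}\eta$ is negative. It is attained at an interior point of $Q$. Near that point $L\eta=0$, and $\eta$ vanishes on one side of a non-characteristic hypersurface. This contradicts Holmgren's theorem. In general, convolve $a$ and $b$ with narrow Gaussians. This preserves the hypotheses, and by (\ref{E12}) the corresponding solutions converge to $\eta$. \qed

\section{Existence of smooth Fermat-holonomic congruences}

\subsection{The Cauchy problem}

Let the data be mixed at $O\in\cal S$. By Borel's theorem there are smooth functions $y^i$ with the Taylor series found in section 2.1. Complete them to coordinates $x=(t,y)$. Let $G$ be the matrix of $g^{-1}$, and let $G_0$ be obtained from it by deleting the entries $G^{jk}$. Then $G-G_0$ is flat on $\cal S$, and $y$ solves (\ref{E1}) exactly for $G_0$. We shall deform this solution into one for $G$.

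Apply Lemma \ref{L1}(a) to $G_0$, and scale $s$ so that $|\nu|\le1$. Take $t/\delta^2$ and $y/\delta$ as new coordinates, and replace $s$ by $s/\delta$. As $\delta\to0$,
\[
A_k\to c_k\sigma\,,\qquad b\to0\,,\qquad s\to\nu\cdot y
\]
in $C^\infty$ on compact sets. After cutting off $a$ and $b$ outside the unit ball, Proposition \ref{P1} applies for small $\delta$, with strict inequalities in its hypotheses.

To use part (b) of that proposition, put
\[
B=\beta_1\sum_k(y^k-\tfrac14)_+^3+\beta_2(|t|-\tfrac14)_+^3\,,\qquad Q=\Pi\cap\{\nu\cdot y+B\le2\}\,.
\]
On $\Pi$ we have $|y|\le C(1+\max y^k)$, so $Q$ is compact. On $\sigma=1$ we have $\max y^k\ge1/3$, so $Q$ avoids that slice if $\beta_1$ is large. On $Q$ we have $\partial_tB=O(\beta_2^{1/3})$. Hence, for small $\beta_2$,
\[
(\partial_k+c_k\sigma\partial_t)(\nu\cdot y+B)\ge\nu_k/2\quad\mbox{on }Q\,.
\]
Let $\psi=s+\kappa|x'|^2$, and fix $\kappa>0$ and then $\delta$ small. The functions $s+B-s_1$ and $\psi+B-s_1$, for $0\le s_1\le1/2$, satisfy the hypotheses of Proposition \ref{P1}(b). This persists under small changes of $a$ and of the coordinates. Since $B\ge0$, and $B=0$ on the ball $\mathbb B=\{|x|<1/4\}$, we obtain:
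\begin{equation}\label{E13}
\begin{array}{c}
\mbox{if $f$ is supported in $\mathbb B$ and vanishes on $\{s<s_1\}$, or on $\{\psi<s_1\}$,}\\
\mbox{then $\eta$ vanishes on the same set within $\mathbb B$.}
\end{array}
\end{equation}

For small $s_0>0$, let $D\subset\mathbb B$ be a smooth compact domain that agrees with $\{\psi\le s_0\}$ in the region $s\ge-s_0$. Put
\[
E=\{w\in C^\infty(D):\ w=0\mbox{ for }s\le0\}\,.
\]
Let $R$ be Seeley's reflection \cite{SE} in the variable $s$ at fixed $x'$, which extends functions from $s\le0$ using only their values on $-s_0\le s\le0$. Then $1-R$ is a tame projection of $C^\infty(D)$ onto $E$. So $E$ is a tame space in the sense of Hamilton \cite{HA}. Extending from $D$, applying $1-R$ and cutting off gives a tame linear extension of the elements of $E$ to functions in $C_c^\infty(\mathbb B)$ that vanish for $s\le0$.

Let $\cal N$ be the space of symmetric $4\times4$ matrices whose entries $12$, $23$ and $31$ vanish. For small $w\in E^3$ and $\gamma\in E\otimes\cal N$, put $\Psi=(t,y+w)$ and
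\[
{\cal P}(w,\gamma)=(D\Psi)^{-1}(G_0+\gamma)(D\Psi)^{-T}-G_0\,.
\]
This is a nonlinear differential operator, and hence a smooth tame map $E^{10}\to E^{10}$. By construction, $y+w$ solves (\ref{E1}) exactly for the inverse metric $G_0+{\cal P}(w,\gamma)$. Because of this, the derivative of $\cal P$ at every point involves only operators of the form (\ref{E4}).

\begin{lemma}\label{L4}
$\cal P$ has a smooth local inverse near $0$. If $P\in E^{10}$ is small and vanishes for $s\le s_1$, where $0\le s_1\le s_0$, then so does ${\cal P}^{-1}(P)$.
\end{lemma}

\pf Put $G'=G_0+{\cal P}(w,\gamma)$ and $y'=y+w$. Differentiating the relation $D\Psi\,G'\,D\Psi^T=G_0+\gamma$, we find that the entries $jk$ of the equation $D{\cal P}\,(\dot w,\dot\gamma)=\dot P$ are
\begin{equation}\label{E14}
G'(dy'^j,d\dot w^k)+G'(dy'^k,d\dot w^j)=-\dot P(dy'^j,dy'^k)\,.
\end{equation}
The other seven entries give $\dot\gamma$ explicitly in terms of $\dot P$ and $d\dot w$.

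Extend $w$, $\gamma$ and $\dot P$ as above, so that $\Psi$ is the identity outside $\mathbb B$. In the coordinates $\Psi$, equation (\ref{E14}) is $L\eta=f$ for an operator (\ref{E4}). Composition and inversion of diffeomorphisms are tame operations \cite[II.2]{HA}, so the coefficients of $L$ are tame functions of $(w,\gamma)$. They satisfy the hypotheses of Proposition \ref{P1} when $(w,\gamma)$ is small.

That proposition gives a solution, which belongs to $E^3$ by (\ref{E13}) for $s$. If $\dot w\in E^3$ solves the homogeneous equation on $D$, its extension has a source that vanishes on $\{\psi<s_0\}$. Then $\dot w=0$ on $D$, by (\ref{E13}) for $\psi$. So $D{\cal P}$ is invertible at every point near $0$. By (\ref{E12}) the inverses satisfy tame estimates, and by the resolvent identity they depend continuously on the point.

A smooth tame map between tame spaces whose derivatives have a continuous, tame family of inverses is locally invertible, with a smooth tame inverse. This is the Nash--Moser theorem \cite[Theorems II.3.1.1 and III.1.1.1]{HA}, and it proves the first claim.

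For the second, the curve ${\cal P}^{-1}(\vartheta P)$, $0\le\vartheta\le1$, starts at $0$. Its derivative $(D{\cal P})^{-1}P$ vanishes for $s\le s_1$, by (\ref{E13}). \qed

We can now prove the main result.

\begin{theorem}\label{T1}
Let $({\cal V}_4,g)$ be a smooth spacetime. Let smooth Cauchy data, mixed at every point, be given on an embedded hypersurface $\cal S$. Then they extend to a smooth adapted tetrad in a neighbourhood of $\cal S$, whose timelike vector generates a Fermat-holonomic congruence. Any two such extensions coincide near $\cal S$.
\end{theorem}

\pf Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Let $\chi_\ell$ be $\chi(s/\ell)$ for $s>0$, and $0$ for $s\le0$. If a smooth function $v$ is flat on $\cal S$, then $\chi_\ell v\to0$ in $E$ as $\ell\to0$.

For small $\ell$, Lemma \ref{L4} solves ${\cal P}(w,\gamma)=\chi_\ell(G-G_0)$. Then $y+w$ satisfies (\ref{E1}) for $g$ in $D\cap\{0\le s\le\ell\}$, and $w$ is flat on $\cal S$. The same argument applies to $-s$. The two one-sided solutions have the same Taylor series on $\cal S$, so they join into a smooth solution near $O$.

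Now let $y$ and $y+w$ be two smooth solutions with the same 1-jet on $\cal S$. Then $w$ is flat on $\cal S$. Use the first solution as the base, so that $G_0=G$. The matrix $\gamma=D\Psi\,G\,D\Psi^T-G$ takes values in $\cal N$ and is flat on $\cal S$. For small $\ell$, the pair $(\chi_\ell w,\chi_\ell\gamma)$ lies in the neighbourhood where $\cal P$ is invertible, and its image vanishes for $s\le\ell$. By Lemma \ref{L4}, $w=0$ in $D\cap\{0\le s\le\ell\}$. The other side is treated in the same way.

The local tetrads thus agree as germs at each point of $\cal S$. By paracompactness they define a tetrad in a neighbourhood of $\cal S$. \qed

\subsection{Getting a congruence out of a worldline and a rotation}

\begin{theorem}\label{T2}
Let $\Gamma$ be an embedded timelike curve in a smooth spacetime, and let $\{E_i\}$ be a smooth orthonormal triad along $\Gamma$, orthogonal to it. Assume that the components $\Omega_i=g(\nabla_{\dot\Gamma}E_j,E_k)$ of its angular velocity never vanish. Then a neighbourhood of $\Gamma$ carries a smooth Fermat-holonomic congruence that contains $\Gamma$ and has, on $\Gamma$, triad $e_i=E_i$, vorticity $\Omega$ and $\Sigma=0$.

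In particular, near any point of any worldline, every smooth angular velocity that is non-zero at that point is realised in this way.
\end{theorem}

\pf Let $(t,z)$ be the coordinates of $\exp_{\Gamma(t)}\sum z^iE_i$, where $t$ is proper time. Choose $\nu_i=\pm1$ so that the $\nu_i\Omega_i$ do not all have the same sign. Take ${\cal S}=\{\nu\cdot z=0\}$ and $\bar y^i=z^i|_{\cal S}$.

On $\Gamma$, the covectors $dz^i$ satisfy (\ref{E1}) with $h_i=1$. The determinant computed in section 2.1 is non-zero, so the implicit function theorem extends them to a 1-jet along $\cal S$ near $\Gamma$ that satisfies (\ref{E1}). This gives Cauchy data with $u=\dot\Gamma$ and $e_i=E_i$ on $\Gamma$. By (\ref{E3}) their vorticity on $\Gamma$ is $\Omega$, so they are mixed near $\Gamma$, and Theorem \ref{T1} applies. Finally, $\Sigma=\sum u(h_i^2)\,dy^i\otimes dy^i$ vanishes on $\Gamma$, because $h_i=1$ there.

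For the last statement, choose a triad at the given point along which $\Omega$ has three non-zero components, and transport it with the given angular velocity. \qed

The first statement holds along worldlines of any length. It covers, for example, arbitrary acceleration combined with a variable non-zero spin about an axis fixed in the body.

The proofs never use that $u$ is timelike. Hence every smooth Riemannian 4-manifold also has, near each point, three functions with non-zero, mutually orthogonal gradients.

\section{Is the sign condition needed?}

Let $y$ be a smooth solution of (\ref{E1}) near $O\in\cal S$, with linearisation $L$. Continuous dependence with a finite loss of derivatives is expressed, as in \cite{IP}, by the following property. There are a neighbourhood $\cal U$ of $O$ and constants $C$, $m$ such that
\begin{equation}\label{E15}
\sup_{s\le s_1}|\eta|\le C\,\|L\eta\|_{C^m(\{s\le s_1\})}
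\end{equation}
for all small $s_1>0$ and all $\eta\in C_c^\infty({\cal U})$ vanishing for $s\le0$.

\subsection{A growing mode}

Take the potential $A^0$ of Lemma \ref{L1}(b). On $\R^3$, let $L^0$ be the operator (\ref{E4}) with $b=0$ and with $X_k$ replaced by $D_k=\partial_k+\ii A^0_k(y)$. In the variables $\sigma$ and $Z$,
\[
D_k=\partial_\sigma+\zeta^{-k}D_-+\zeta^kD_+\,,\qquad D_-=\partial_Z+\tfrac12\bar Z\,,\qquad D_+=\partial_{\bar Z}-\tfrac12Z\,.
\]

\begin{lemma}\label{L5}
There is a solution $\eta=e^{z\sigma}\eta^*(Z)$ of $L^0\eta=0$ with $\frac12\le z\le1$ and $\eta^*(0)\neq0$, such that all derivatives of $\eta^*$ have polynomial growth.
\end{lemma}

\pf Put $\eta^*_k=p+\zeta^{-k}q+\zeta^kr$. The equation becomes
\[
2zp=D_-r+D_+q\,,\qquad zq=-D_-p+2D_+r\,,\qquad zr=-D_+p+2D_-q\,.
\]
The functions $\phi_n=Z^ne^{-|Z|^2/2}/\sqrt{n!}$ satisfy $D_-\phi_n=\sqrt n\,\phi_{n-1}$ and $D_+\phi_n=-\sqrt{n+1}\,\phi_{n+1}$. Expand $q$, $p$, $r$ in the $\phi_n$ with $n\equiv0,1,2\pmod3$ respectively. With $\Delta_n=z^2+4(n+2)$ and $n\equiv1$, the last two equations give $q_0=-p_1/z$ and
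\begin{align*}
\Delta_nr_{n+1}&=z\sqrt{n+1}\,p_n-2\sqrt{(n+2)(n+3)}\,p_{n+3}\,,\\
\Delta_nq_{n+2}&=-2\sqrt{(n+1)(n+2)}\,p_n-z\sqrt{n+3}\,p_{n+3}\,.
\end{align*}
The first equation then reads
\begin{equation}\label{E16}
zd_np_n+\beta_np_{n+3}-\beta_{n-3}p_{n-3}=0\,,\qquad n=1,4,7,\dots,
\end{equation}
where
\[
d_n=2-\frac{n+1}{\Delta_n}-\frac{n}{\Delta_{n-3}}\,,\qquad\beta_n=\frac{2\sqrt{(n+1)(n+2)(n+3)}}{\Delta_n}\,.
\]
Notice that $\beta_{-2}=0$, $\beta_1^2\le2/3$, and $d_n\ge17/12$ for $n\ge4$, whereas $d_1=2-2/(z^2+12)-1/z^2$.

Truncate (\ref{E16}) by setting $p_{l+3}=0$ for some $l\ge4$, $l\equiv1$. Define $T_l=zd_l$ and $T_n=zd_n+\beta_n^2/T_{n+3}$. For $n\ge4$ these are continuous in $z>0$, with $T_n\ge17z/12$. The sequence given by $p_1=1$ and $p_{n+3}=\beta_np_n/T_{n+3}$ solves the truncated system exactly when $T_1=0$. Now $T_1>0$ at $z=1$, while at $z=1/2$,
\[
zT_1\le z^2d_1+\tfrac{12}{17}\beta_1^2\le-\tfrac12+\tfrac8{17}<0\,.
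\]
So $T_1$ vanishes at some $z\in(\frac12,1)$. Multiplying (\ref{E16}) by $p_n$ and summing gives $\sum d_np_n^2=0$, and hence
\[
\tfrac{17}{12}\sum_{n\ge4}p_n^2\le-d_1\le4\,.
\]
Letting $l\to\infty$ along a subsequence, we obtain $z\in[\frac12,1]$ and a square summable solution of (\ref{E16}) with $p_1=1$. The sequences $q_n$ and $r_n$ are then square summable too. Since $\sum_nn^m|\phi_n|^2=O((1+|Z|)^{2m})$ for each $m$, the series converge with all their derivatives, and these grow polynomially. Finally, $\eta^*_k(0)=\zeta^{-k}q_0\neq0$. \qed

For smooth $f$ supported in a half-space $\sigma\ge\sigma_0$, the equation $L^0\eta=f$ has a unique solution $\eta={\cal G}f$ supported there. Indeed, by (\ref{E5}), any solution satisfies the diagonal system
\[
D_i\theta_i=\ii(\omega_j\eta_j+\omega_k\eta_k-\omega_i\eta_i)+D_jf_j-D_kf_k\,,\qquad D_j\eta_k=\tfrac12(\theta_i+f_i)\,,
\]
with $\theta_i=D_j\eta_k-D_k\eta_j$. This system is solved uniquely by iterated integration along the axes. Conversely, for its solution, (\ref{E5}) shows that $e=L^0\eta-f$ obeys $D_ie_i+D_je_j-D_ke_k=0$. Hence $D_ie_i=0$, and $e=0$.

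The construction shows that $\operatorname{supp}{\cal G}f\subset\operatorname{supp}f+\R^3_+$, and that $|{\cal G}f|\le C_fe^{C\sigma}$ for $f\in C_c^\infty$. Moreover, $\cal G$ commutes with the magnetic translations
\[
\eta(y)\mapsto e^{-\ii A^0(y_0)\cdot y}\,\eta(y-y_0)\,,
\]
and with their generators, which differ from the $\partial_k$ by linear functions. Define
\[
\Lambda=\sup_{f\in C_c^\infty}\ \limsup_{y\to\infty}\frac{\log|{\cal G}f(y)|}{\nu\cdot y}<\infty\,,
\]
where $y$ ranges over the support of ${\cal G}f$. Let $\cal F$ be the space of smooth functions, supported in a translate of $\R^3_+$, whose derivatives of all orders are $O(e^{\Lambda'\nu\cdot y})$ for every $\Lambda'>\Lambda$.

\begin{lemma}\label{L6}
$\Lambda>0$, and ${\cal G}$ maps $\cal F$ into itself.
\end{lemma}

\pf Let $\Lambda'>\max(\Lambda,0)$. By the uniform boundedness principle and a magnetic translation, there are $C$ and $m$ such that
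\begin{equation}\label{E17}
|{\cal G}f(y)|\le C(1+|y_0|)^m\,\|f\|_{C^m}\,e^{\Lambda'\nu\cdot(y-y_0)}
\end{equation}
for all $f$ supported in the unit ball about $y_0$.

Multiply the mode of Lemma \ref{L5} by a function of $\sigma$ equal to $0$ for $\sigma\le0$ and to $1$ for $\sigma\ge1$. The product is ${\cal G}f$, where $f$ is supported in $0\le\sigma\le1$ and has derivatives of polynomial growth. At $y=(R,R,R)$, where $Z=0$, its size is a positive constant times $e^{3zR}$. Only $O(R^2)$ unit balls contribute to this value, and for each of them $\nu\cdot(y-y_0)\le C_1R$, with $C_1$ depending only on $\nu$. By (\ref{E17}), $C_1\Lambda'\ge3z$. Hence $\Lambda>0$.

For $f\in\cal F$, use a partition of unity into unit balls and sum (\ref{E17}) over the polynomially many balls that contribute at $y$. This bounds ${\cal G}f$. Its derivatives are bounded by commuting $\cal G$ with the generators. \qed

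\subsection{The dichotomy}

\begin{theorem}\label{T3}
Let $y$ be a smooth solution of (\ref{E1}) in a smooth spacetime, with $n_i\Omega_i\neq0$, $i=1,2,3$, at $O\in\cal S$. Then (\ref{E15}) holds if and only if the data are mixed at $O$.
\end{theorem}

\pf In the mixed case use the coordinates of section 4.1. Extend $L\eta$ from $\{s\le s_1\}$ to a function $f$ supported in $\mathbb B$, with comparable $C^m$ norm. By (\ref{E13}), the solution with source $f$ agrees with $\eta$ in $\mathbb B\cap\{s\le s_1\}$. So (\ref{E15}) follows from (\ref{E12}) and Sobolev's inequality.

In the aligned case use Lemma \ref{L1}(b), and suppose that (\ref{E15}) holds. It then holds for complex $\eta$ as well. For $\eta(x)=e^{\ii t/\delta^2}\varphi(x/\delta)$ we have
\[
L\eta=\delta^{-1}e^{\ii t/\delta^2}(L_\delta\varphi)(x/\delta)\,,
\]
where $L_\delta$ is obtained from (\ref{E4}) by the substitutions
\[
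X_k\to\partial_k+\ii\delta^{-1}A_k(\delta x)+A_k(\delta x)\partial_t\,,\qquad b\to\delta\,b(\delta x)\,.
\]
By Taylor's formula, $L_\delta=L^0+\sum_{l=1}^J\delta^lL^l+O(\delta^{J+1})$. The $L^l$ are first-order operators with polynomial coefficients. The coefficients of the remainder, and their derivatives, have polynomial growth, uniformly while $\delta x$ stays near $O$.

Fix $\kappa>0$ with $(6m+4)\kappa<\Lambda$. There are $f\in C_c^\infty(\R^3)$ and a sequence of points $y_*$, with $R=\nu\cdot y_*\to\infty$, such that
\[
|{\cal G}f(y_*)|\ge e^{(\Lambda-\kappa)R}\,.
\]
After a magnetic translation we may assume that all $y^k\ge R_0$ on $\operatorname{supp}f$, for a large constant $R_0$. Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and define
\[
\varphi_0=\chi(t)\,{\cal G}f\,,\qquad\varphi_l=-{\cal G}\sum_{l'=1}^lL^{l'}\varphi_{l-l'}\,,\qquad\varphi=\sum_{l=0}^J\delta^l\varphi_l\,.
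\]
By Lemma \ref{L6}, each $\varphi_l$ is a finite sum of products of a function of $t$ and an element of $\cal F$. It is supported where $|t|<1$ and all $y^k\ge R_0$.

Choose $\delta=e^{-3\kappa R}$, and fix $J$ with $3\kappa(J+1)>\Lambda+\kappa$. For large $R$,
\[
|\varphi(0,y_*)|\ge e^{(\Lambda-\kappa)R}-C\delta\,e^{(\Lambda+\kappa)R}\ge\tfrac12e^{(\Lambda-\kappa)R}\,.
\]
On any region $\nu\cdot y\le R+C_2$ we have, in $C^m$,
\[
L_\delta\varphi=\chi f+O(\delta^{J+1}e^{(\Lambda+\kappa)R})=O(1)\,.
\]
On the part of $\operatorname{supp}\varphi$ in such a region, $|x|=O(R)$ and $s(\delta x)/\delta=\nu\cdot y+O(1)$, where the last bound is independent of $R_0$ and $C_2$ once $R$ is large.

Put $s_1=s(0,\delta y_*)$, and cut $\varphi$ off beyond $\nu\cdot y=R+C_2$. If $R_0$ and $C_2$ are large, the resulting $\eta$ is supported in ${\cal U}\cap\{s>0\}$, and the cut-off equals $1$ where $s\le s_1$. Inequality (\ref{E15}) now gives
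\[
\tfrac12e^{(\Lambda-\kappa)R}\le C\delta^{-2m-1}=Ce^{(6m+3)\kappa R}\,,
\]
which is false for large $R$. \qed

\section{Conclusion and outlook}

Analyticity is not needed for Fermat-holonomic congruences to exist. In every smooth spacetime they can be built around a given worldline, with a given non-zero rotation and no strain on that worldline. The Cauchy problem of \cite{LS} has a unique smooth solution for mixed data.

The Cauchy--Kowalevski theorem treats all non-characteristic hypersurfaces alike, but the smooth theory does not. A congruence with $\Omega_1\Omega_2\Omega_3\neq0$ is mixed for some hypersurfaces through a point and aligned for others. Its linearised Cauchy problem has finite-loss estimates only for the former.

Two questions remain open. We have not treated data for which some $\Omega_i$ vanishes, and these include the non-rotating case. Also, Theorem \ref{T3} concerns the linearised equations. It does not by itself produce smooth aligned data for which the nonlinear problem has no solution.

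\end{document}
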